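\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\title[Exact $t$-core conditions]{Exact $t$-core conditions for $(\Delta+t)$-edge-colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}
\newcommand{\miss}{\overline{\varphi}}
\newcommand{\sizeof}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\stage}[1]{\smallskip\noindent\textbf{Stage {#1}.}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step {#1}:} \textit{#2}}
\newcommand{\claim}[2]{\smallskip\noindent\textbf{Claim {#1}:} \textit{#2}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cfan}{cfan}

\begin{document}
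\begin{abstract}
The \emph{$t$-core} of a multigraph $G$ is the subgraph induced by the vertices $v$ with $d(v)+\mu(v)>\Delta+t$. McDonald and Puleo gave conditions on the $t$-core that guarantee $\chi'(G)\le\Delta+t$. We find the exact condition for every $t\ge1$: a $t$-core $H$ guarantees this bound if and only if there is no nonempty $X\subset V(H)$ all of whose vertices have degree at least $t(\sizeof{X}-1)+\partial(X)+2$ in $H$, where $\partial(X)$ counts the edges of $H$ leaving $X$. This can be tested in polynomial time. For $t=0$, we prove that the same condition is exact for simple $0$-cores of maximum degree at most $3$ provided that $\Delta\ge4$. Without that proviso it fails, and we show that deciding whether a given $0$-core guarantees $\chi'(G)=\Delta$ is $\Pi_2^p$-complete, already for these cores.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Our \emph{graphs} are finite and loopless, and may have parallel edges unless they are called \emph{simple}. We write $\mu(u,v)$ for the number of edges joining $u$ and $v$, and $\mu(v)$ for the largest multiplicity at $v$. The chromatic index of $G$ is $\chi'(G)$, and its maximum degree is $\Delta(G)$, or just $\Delta$.

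The vertices of maximum degree in a simple graph induce its \emph{core}. Fournier~\cite{fournier} proved that $\chi'=\Delta$ when the core is a forest, and Hoffman and Rodger~\cite{HR} weakened this hypothesis to a vertex-ordering condition. For arbitrary graphs, Ore~\cite{ore} proved that $\chi'\le\max_v[d(v)+\mu(v)]$. McDonald and Puleo~\cite{MP} brought these results together. For an integer $t\ge0$, they defined the \emph{$t$-core} of $G$ as the subgraph induced by $\{v: d(v)+\mu(v)>\Delta+t\}$. Let us call a graph $H$ \emph{$t$-safe} if $\chi'(G)\le\Delta(G)+t$ for every graph $G$ with $t$-core $H$.

\begin{theorem}[McDonald--Puleo~\cite{MP}]\label{thm:MP}
Let $t\ge0$. A graph $H$ is $t$-safe if no multiplicity in $H$ exceeds $t+1$ and the pairs of multiplicity $t+1$ form a forest.
\end{theorem}

They also showed that the forest may be replaced by any graph satisfying the Hoffman--Rodger condition. Most generally, they defined a parameter $\cfan(H)$ and proved that $\cfan(H)\le t$ implies $t$-safety. This is the limit of Vizing's fan argument: if $\cfan(H)>t$, then some graph with $t$-core $H$ has fan number greater than $\Delta+t$. As they point out, that graph may still be $(\Delta+t)$-edge-colourable, so their work leaves open which graphs are $t$-safe.

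We answer this question for all $t\ge1$. For $X\subset V(H)$, let $\partial_H(X)$ be the number of edges of $H$ with exactly one end in $X$. A \emph{$t$-obstruction} in $H$ is a nonempty set $X\subset V(H)$ such that
\begin{equation}\label{eq:obs}
d_H(x)\ge t(\sizeof{X}-1)+\partial_H(X)+2\qquad\text{for all }x\in X.
\end{equation}

\begin{theorem}\label{thm:main}
Let $G$ be a graph and let $t\ge1$. If the $t$-core of $G$ has no $t$-obstruction, then $\chi'(G)\le\Delta+t$.
\end{theorem}

\begin{theorem}\label{thm:converse}
Let $t\ge0$. If $H$ has a $t$-obstruction, then there are graphs $G$ of arbitrarily large maximum degree that have $t$-core $H$ and satisfy $\chi'(G)>\Delta(G)+t$.
\end{theorem}

\begin{corollary}\label{cor:char}
For $t\ge1$, a graph is $t$-safe if and only if it has no $t$-obstruction. This can be decided in polynomial time.
\end{corollary}

No bound on the multiplicity of the $t$-core is needed. For example, let $H$ be a cycle of length $n\ge3$ with every edge of multiplicity $m$. Then $\cfan(H)=m$, so the results of~\cite{MP} apply only when $m\le t$. By Corollary~\ref{cor:char}, for $t\ge1$ this graph is $t$-safe exactly when $2m\le t(n-1)+1$.

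The closest precedent is the work of Hoffman~\cite{hoffman}, who characterized the cores of those simple graphs that contain an overfull subgraph of the same maximum degree. Our obstructions are the $t$-core counterpart of his condition, and the case of Theorem~\ref{thm:converse} with $t=0$ and $H$ simple should be credited to him. Theorem~\ref{thm:main} is a short deduction from the Goldberg--Seymour conjecture, which was proved by Chen, Jing and Zang~\cite{CJZ} (see also~\cite{CHYZ}).

The Goldberg--Seymour bound gives nothing when $t=0$, and most of this paper concerns that case. It includes the problem of recognizing the cores of class~II simple graphs, that is, those with $\chi'>\Delta$. Dugdale and Hilton~\cite{DH} extended Hoffman's sufficient condition for being such a core, and showed that their condition is still not necessary. Cores of maximum degree $2$ are understood through the conjecture of Hilton and Zhao~\cite{HZ}, whose proof was completed by Cao, Chen, Jing and Shan~\cite{CCJS}. For cores of maximum degree $3$ we prove the following, in which $G$ may have parallel edges.

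\begin{theorem}\label{thm:subcubic}
Let $G$ be a graph with $\Delta\ge4$ whose $0$-core $H$ is simple and has maximum degree at most $3$. If $H$ has no $0$-obstruction, then $\chi'(G)=\Delta$.
\end{theorem}

Here the absence of a $0$-obstruction means that each component of $H$ has a vertex of degree at most $1$, and each side of each cut-edge has a vertex of degree at most $2$ in $H$. This hypothesis is necessary, by Theorem~\ref{thm:converse}. So is the hypothesis $\Delta\ge4$. Indeed, obtain $H$ from the Petersen graph by splitting one vertex into three leaves. Since the Petersen graph is $3$-edge-connected, $H$ has no $0$-obstruction. Adding two pendant edges at each leaf gives a class~II graph with $\Delta=3$ and core $H$.

Thus Corollary~\ref{cor:char} is false for $t=0$. Our last result says that it cannot be repaired by a better choice of obstructions.

\begin{theorem}\label{thm:hard}
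Deciding whether a simple graph of maximum degree at most $3$ is $0$-safe is $\Pi_2^p$-complete. Moreover, deciding whether such a graph is the core of a simple class~II graph is $\Sigma_2^p$-hard.
\end{theorem}

In particular, unless the polynomial hierarchy collapses, neither $0$-safety nor its negation has certificates that can be checked in polynomial time. For $0$-cores outside the class in Theorem~\ref{thm:subcubic}, we give no new sufficient condition and no upper bound on the complexity.

Section~\ref{sec:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:char}, and Section~\ref{sec:subcubic} proves Theorem~\ref{thm:subcubic}. The constructions for Theorems~\ref{thm:converse} and~\ref{thm:hard} are in Sections~\ref{sec:converse} and~\ref{sec:hard}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use the Goldberg--Seymour bound in the following form. It is needed only in this section.

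\begin{theorem}[Chen--Jing--Zang~\cite{CJZ}]\label{thm:GS}
If $k\ge\Delta(G)+1$ and $G$ is not $k$-edge-colourable, then there is a set $U\subset V(G)$ of odd size with $2\sizeof{E(G[U])}>k(\sizeof{U}-1)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be the $t$-core of $G$, let $k=\Delta+t$, and suppose that $\chi'(G)>k$. Take $U$ as in Theorem~\ref{thm:GS}, and write $d_U$ for degree in $G[U]$. Both sides of the inequality in that theorem are even, so $\sum_{u\in U}(k-d_U(u))\le k-2$. Hence every $x\in U$ satisfies
\[ \sum_{u\in U-x}\mu(x,u)=d_U(x)\ge2+\sum_{u\in U-x}(k-d_U(u)). \]
Let $X=U\cap V(H)$. If $u\in U-X$, then $k-d_U(u)\ge\mu(u)\ge\mu(x,u)$, by the definition of the $t$-core. Dropping these vertices from both sums gives
\begin{equation}\label{eq:count}
\sum_{u\in X-x}\mu(x,u)\ge2+\sum_{u\in X-x}(k-d_U(u)).
\end{equation}
In particular $X\ne\emptyset$. For $u\in X$, let $b(u)$ count the edges from $u$ to $V(H)-X$. These edges leave $U$, so $k-d_U(u)\ge t+b(u)$. Now take $x\in X$ and add $b(x)$ to both sides of~\eqref{eq:count}. The result implies~\eqref{eq:obs}, so $X$ is a $t$-obstruction.
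\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
The equivalence combines Theorems~\ref{thm:main} and~\ref{thm:converse}. To test for a $t$-obstruction, try each $x_0\in V(H)$ as its vertex of least degree. We must then minimize $t\sizeof{X}+\partial_H(X)$ over the sets $X$ that contain $x_0$ and no vertex of smaller degree. Join a new vertex $z$ to every vertex of $H$ by $t$ edges, and identify with $z$ all vertices $x$ having $d_H(x)<d_H(x_0)$. The required minimum is the size of a smallest edge cut separating $x_0$ from $z$.
\end{proof}

\begin{remark}
Suppose that $H$ has multiplicity at most $t+1$, and let $B$ be the simple graph on $V(H)$ formed by the pairs of multiplicity $t+1$. If $X$ is a $t$-obstruction in $H$, then $d_{H[X]}(x)\le t(\sizeof{X}-1)+d_{B[X]}(x)$ for each $x\in X$, and it follows that $X$ is a $0$-obstruction in $B$. So for $t\ge1$, the forest in Theorem~\ref{thm:MP} may be replaced by any graph with no $0$-obstruction.
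\end{remark}

\section{Proof of Theorem~\ref{thm:subcubic}}\label{sec:subcubic}

A graph $J$ is \emph{$k$-critical} if $\Delta(J)\le k$ and $J$ is not $k$-edge-colourable, but all of its proper subgraphs are. Such a graph is connected. The \emph{deficiency} of a vertex $u$ is $\df(u)=k-d_J(u)$. We call $u$ \emph{full} if $\df(u)=0$, and \emph{deficient} otherwise.

Let $e\in E(J)$. A \emph{colouring} of $J-e$ will mean a $k$-edge-colouring $\phi$, and $\miss(u)$ is the set of colours missing at $u$. An \emph{$(\alpha,\beta)$-chain} is a component of the subgraph formed by the edges coloured $\alpha$ or $\beta$; we say that it \emph{uses} these two colours. To \emph{swap} on a chain is to exchange its two colours. A vertex missing exactly one of $\alpha,\beta$ is an end of one such chain, called the chain \emph{at} that vertex.

If $e=xy$, the \emph{fan at $x$} is the set $F$ of edges at $x$ built by starting with $e$ and repeatedly adding, for as long as possible, an edge whose colour is missing at the far end of an edge already chosen. Let $Z$ be the set of far ends of the edges of $F$. The following facts are standard.

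\begin{theorem}[see {\cite[Theorem~2.1]{SSTF}}]\label{thm:fan}
If $J$ is $k$-critical, then in the notation above:
\begin{enumerate}[(a)]
\item the sets $\miss(z)$ for $z\in Z\cup\{x\}$ are pairwise disjoint;
\item if $\alpha\in\miss(x)$, $z\in Z$ and $\beta\in\miss(z)$, then the $(\alpha,\beta)$-chain at $x$ ends at $z$;
\item $\sum_{z\in Z}(\mu_F(x,z)-\df(z))=2$.
\end{enumerate}
\end{theorem}

By (c), for every edge $xy$ of $J$ there is a set $Z$ with $y\in Z\subset N(x)$ and
\[ \sum_{z\in Z}(\mu(x,z)-\df(z))\ge2. \]
We call this the \emph{fan inequality at $x$}.

Our main tool says that two adjacent vertices for which this inequality is tight must have almost the same neighbours. The idea of taking a largest fan, and then controlling the missing colours outside it, comes from the pseudo-multifans of Cao, Chen, Jing and Shan~\cite{CCJS,CCJS2}.

\begin{lemma}\label{lem:twins}
Let $J$ be $k$-critical, and let $va\in E(J)$ with $v$ deficient. Let $L\subset V(J)-\{v,a\}$ be a set of vertices $z$ with $\df(z)\ge\max\{\mu(v,z),\mu(a,z)\}$. Suppose that at most two edges at $v$, and at most three edges at $a$, have no end in $L$. Then $\df(v)=1$, $\df(a)=0$, and $v$ and $a$ have the same set $Y$ of neighbours in $L$. Moreover, $\mu(v,y)=\mu(a,y)=\df(y)$ for all $y\in Y$, and $\sum_{y\in Y}\df(y)=k-3$.
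\end{lemma}

\begin{proof}
Let $e=va$ and $Y=N(a)\cap L$. Take any colouring $\phi$ of $J-e$, and let $F$ be the fan at $v$, with far ends $Z$. In Theorem~\ref{thm:fan}(c), each vertex of $L$ contributes at most $0$, and the other vertices contribute at most $2$ in total. Equality must hold throughout. So $v$ has exactly two edges $e,e'$ with no end in $L$, both lie in $F$, and their far ends are full. Also $F$ contains every edge between $v$ and $Z$.

Thus $a$ misses exactly one colour $\alpha$, while $v$ misses at least two colours, say $1$ and $2$. Let $S=\bigcup_{z\in Z}\miss(z)$; this is the set of colours on $F-e$. Call $\phi$ \emph{optimal} if $\sizeof{F}$ is as large as possible. A swap on a chain that avoids $v$ and has no end in $Z$ changes none of $F$, $S$, $\alpha$, $\miss(v)$, and we call it \emph{harmless}. The next three claims hold for every optimal $\phi$.

\claim{1}{If $\gamma\notin S$, then the $(\alpha,\gamma)$-chain at $a$ contains $v$.}

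Suppose not. By Theorem~\ref{thm:fan}(b), $\gamma$ appears at $v$, on an edge outside $F$. Swap on the chain, obtaining a colouring $\phi'$ whose fan at $v$ is $F'$. The colours at $v$ and the missing colours on $Z-a$ are unchanged, and $a$ now misses only $\gamma$. So $F'$ contains the $\gamma$-edge at $v$. As above, it also contains $e'$.

Consider the first edge of $F-e$ to enter $F'$, and let $s\in S$ be its colour. Under $\phi'$, the colour $s$ is missing at the far end $z'$ of an earlier edge. That edge is not $e$, so it lies outside $F$, and hence $z'\notin Z$. If $s\ne\alpha$, then the $(1,s)$-chain at $v$ is the same in both colourings. By Theorem~\ref{thm:fan}(b) it ends both in $Z$ and at $z'$, which is impossible. So $F'$ contains the $\alpha$-edge at $v$. Since the missing colours on $Z-a$ are unchanged, $F'$ then contains all of $F$. Thus $\sizeof{F'}>\sizeof{F}$, contradicting optimality.

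\claim{2}{No vertex $y\in Y-Z$ misses a colour of $S\cup\miss(v)$.}

Suppose that $y$ does, and fix an edge $g=ay$. For $f\in\miss(v)$ and $s\in S$, a swap on the $(f,s)$-chain at $y$ is harmless, by Theorem~\ref{thm:fan}(a) and~(b). Using at most one such swap, with $f\in\{1,2\}-\{\phi(g)\}$, we can arrange that $y$ misses some $f\in\miss(v)$ without recolouring $g$. If $\phi(g)\in S$, we next swap on the $(f,\phi(g))$-chain at $y$. This gives $g$ the colour $f$ and leaves $y$ missing a colour of $S$, so we can repeat the first move.

We may therefore assume that $\phi(g)\notin S$ and that $y$ misses some $f\in\miss(v)$. If $y$ does not miss $\alpha$, swap on the $(f,\alpha)$-chain at $y$. Now the single edge $g$ is the $(\alpha,\phi(g))$-chain at $a$, contradicting Claim~1.

\claim{3}{If $y\in Y\cup\{a\}$ and $\gamma\in\miss(y)$, then $\gamma\notin\miss(v)$ and the $(1,\gamma)$-chain at $v$ ends at $y$.}

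For $y\in Z$ this is Theorem~\ref{thm:fan}. For $y\notin Z$, Claim~2 shows that $\gamma\notin S\cup\miss(v)$ and that $y$ does not miss $1$. If the $(1,\gamma)$-chain at $y$ did not end at $v$, a harmless swap on it would make $y$ miss $1$, contradicting Claim~2.

\smallskip
By Claim~3, the vertices of $Y\cup\{a,v\}$ miss pairwise disjoint sets of colours. Since $a$ is full, it has at least $k-3$ edges to $Y$, so
\[ k\ge(\df(v)+1)+1+\sum_{y\in Y}\df(y)\ge3+\sum_{y\in Y}\mu(a,y)\ge k. \]
Hence $\df(v)=1$, $\df(y)=\mu(a,y)$ for all $y\in Y$, and $\sum_{y\in Y}\df(y)=k-3$. Also, in every optimal colouring each colour is missing at exactly one vertex of $Y\cup\{a,v\}$.

Finally, suppose that $v$ has a neighbour $z\in L-Y$. Then $z$ misses some colour $\gamma$. If $\gamma\notin\miss(v)$, the $(1,\gamma)$-chain at $v$ ends in $Y\cup\{a\}$, by Claim~3. It follows from Theorem~\ref{thm:fan} that $z\notin Z$, and after at most one harmless swap, $z$ misses a colour of $\miss(v)$. Give this colour to an edge $vz$. The new fan contains $F$, so the new colouring is optimal. But the old colour of $vz$ is now missing both at $v$ and in $Y\cup\{a\}$, a contradiction. So all $k-3$ edges from $v$ to $L$ end in $Y$. As $\mu(v,y)\le\df(y)$ for each $y\in Y$, equality holds for each.
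\end{proof}

We will apply this lemma to a critical subgraph of $G$, and then again after deleting a matching from that subgraph.

\begin{proof}[Proof of Theorem~\ref{thm:subcubic}]
Let $k=\Delta(G)$, and suppose that $G$ has a $k$-critical subgraph $J$. Neighbours, multiplicities and deficiencies refer to $J$ unless otherwise stated. Let $X=V(J)\cap V(H)$ and $L=V(J)-X$. By the definition of the $0$-core,
\begin{equation}\label{eq:light}
\df(z)\ge\mu(z)\ge1\qquad\text{for all }z\in L.
\end{equation}
The fan inequality shows that every vertex of $J$ has at least two edges to $X$. If $J$ contained every edge of $H$ that meets $X$, then $X$ would be a $0$-obstruction. So some $v\in X$ has $d_H(v)=3$, with exactly two of these edges, $va$ and $vb$, lying in $J$. This vertex is deficient.

Let $Y=N(v)\cap L$ and $W=Y\cup\{v\}$. Applying Lemma~\ref{lem:twins} to $va$ and to $vb$, we see that $a$ and $b$ are full, that $\df(v)=1$, and that
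\[ m_y:=\df(y)=\mu(v,y)=\mu(a,y)=\mu(b,y)\quad(y\in Y),\qquad\sum_{y\in Y}m_y=k-3. \]
Let $A$ be the set of vertices outside $W$ that have a neighbour in $W$. Since $k\ge4$, the set $Y$ is nonempty, and so every vertex of $A$ has a neighbour in $Y$. Our goal is to show that $V(J)=W\cup A$.

Call a matching $M$ of $J$ \emph{covering} if it covers $W$ and all full vertices. Then $J-M$ has maximum degree at most $k-1$ and is not $(k-1)$-edge-colourable, so it has a $(k-1)$-critical subgraph. Below, $J'$ denotes any such subgraph, for any covering matching $M$. If $u\in V(J')$ is covered by $M$, its deficiency in $J'$ is
\[ \df'(u)=\df(u)+\ell(u), \]
where $\ell(u)$ counts the edges at $u$ that are in neither $M$ nor $J'$.

\step{1}{$v\notin V(J')$.}

Suppose otherwise. Since $\df'(y)\ge m_y$ for $y\in Y\cap V(J')$, the fan inequality at $v$ in $J'$ shows that $va,vb\in E(J')$. So $M$ matches $v$ to some $y_0\in Y$. Apply Lemma~\ref{lem:twins} to $J'$, the edge $va$ and the set $Y\cap V(J')$. It gives $\ell(v)=\ell(a)=0$, and says that $v$ and $a$ have equally many edges to $y_0$ in $J'$. But these numbers are $m_{y_0}-1$ and $m_{y_0}$, a contradiction.

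\step{2}{Let $y\in Y$. In every colouring of $J-vy$, each colour is missing at exactly one vertex of $W$.}

Counted with repetition, the vertices of $W$ miss exactly $k$ colours. If some colour were missing at none of them, its colour class $M$ would be covering. As $J-M-vy$ is $(k-1)$-edge-colourable, $J'$ would contain $vy$, contradicting Step~1.

In a colouring of $J-vy$, call a chain \emph{outer} if it is a path with an end outside $W$. Then \emph{both} of its ends lie outside $W$, since otherwise swapping on it would contradict Step~2.

\step{3}{Let $y\in Y$ and let $\phi$ be a colouring of $J-vy$. Let $x,u,w$ be a path in $J-vy$, where $w\notin W$ is deficient, and let $\sigma,\sigma'$ be two colours other than $\delta=\phi(xu)$. Then in some colouring of $J-vy$ that agrees with $\phi$ at $x$, an outer chain using $\sigma$ or $\sigma'$ contains $x$.}

If not, we may swap repeatedly on outer chains using $\sigma$ or $\sigma'$ without changing any colour at $x$. Do the following swaps on chains at $w$, omitting any that are unnecessary. If $uw$ is not coloured $\sigma$, make $w$ miss $\sigma$, and then give $uw$ the colour $\sigma$. Next make $w$ miss $\sigma'$, and then use the $(\sigma',\delta)$-chain to make it miss $\delta$. The last two swaps do not use $\sigma$. Now the $(\sigma,\delta)$-chain at $w$ begins with $w,u,x$, a contradiction.

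\step{4}{Every $c\in A$ is full and has no deficient neighbour outside $W$. It has $m_y$ edges to each $y\in Y$, and its three other edges lie in $H$.}

Choose a neighbour $y\in Y$ of $c$ and a colouring $\phi$ of $J-vy$. Then $y$ misses two colours $\sigma,\sigma'$. An outer chain using one of them cannot contain $y$, since $y$ would be one of its ends. If $c$ were deficient, we could make $c$ miss $\sigma$ by at most one swap on an outer chain, and an edge $cy$ would then itself be an outer chain. So $c$ is full. Step~3, applied to a path $y,c,w$, shows that $c$ has no deficient neighbour $w\notin W$.

By~\eqref{eq:light}, it follows that $c\in X$ and that all neighbours of $c$ in $L$ lie in $Y$. So $c$ has at least $k-3$ edges to $Y$. Since $\mu(c,y)\le m_y$ for every $y\in Y$, equality holds throughout.

\step{5}{$V(J')\cap W=\emptyset$.}

Suppose first that $J'$ has an edge $cy$ with $c\in A$ and $y\in Y$. In the fan inequality for this edge at $c$, the vertex $y$ contributes at most $-\ell(y)$ and the rest of $Y$ contributes at most $0$. By Step~4, the other vertices contribute at most $3$ in total. Thus $\ell(y)\le1$.

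There are at least three edges from $y$ to $\{v,a,b\}$ in $J$, and at most one is in $M$, so one of them is in $J'$. By Step~1, we may assume it is an edge $ay$. As $av\notin E(J')$, the same computation at $a$ shows that $\ell(y)=0$, and that the two other edges of $H$ at $a$ are in $J'$. From $\ell(y)=0$ we get $m_y=1$ and $vy\in M$. In particular, no other vertex of $Y$ has an edge to $A$ in $J'$.

The matching $M$ covers $a$, and it can only do so by an edge $ay_1$ with $y_1\in Y-y$. Each $c'\in A-a$ has an edge to $y_1$, which lies in neither $M$ nor $J'$. So if $c'\in V(J')$, then $\df'(c')\ge1=\mu(c',y)$. By~\eqref{eq:light}, the vertices of $Y$ also contribute at most $0$ to the fan inequality at $y$ in $J'$. Only $a$ remains, and it contributes at most $1$, a contradiction.

Thus $J'$ has no edge between $A$ and $Y$. A vertex of $Y$ in $J'$ would have all of its neighbours in $Y$, which again violates the fan inequality.

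\step{6}{Let $y\in Y$. In every colouring of $J-vy$, all outer chains avoid $W$.}

Suppose that an outer $(\sigma,\delta)$-chain $P$ meets $W$. Follow $P$ from an end $w$ until it first enters $W$, by an edge $cx$ with $x\in W$. Let $Q$ be the part of $P$ from $w$ to $c$. The vertex $c\in A$ is full, so $c\ne w$.

Let $z$ be the vertex of $W$ missing $\sigma$. After swapping on $P$ if necessary, we may assume that $cx$ has colour $\delta$ if $z\in Y$, and colour $\sigma$ if $z=v$. In the second case $x\in Y$, since $v$ is not an end of $P$. Let $M_0$ be the symmetric difference of $E(Q)$ and the colour class of $\sigma$, and put
\[ M=\begin{cases}M_0+cz&\text{if }z\in Y,\\ M_0-cx+vx&\text{if }z=v.\end{cases} \]
The added edge exists, by Step~4 in the first case, and $M$ is a covering matching. In $J-W$, the path $Q$ is a whole chain, and after swapping on it the colour class of $\sigma$ is $M\cap E(J-W)$. So $(J-W)-M$ is $(k-1)$-edge-colourable. Hence $J'$ meets $W$, contradicting Step~5.

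\smallskip
We can now finish the proof. Suppose that $V(J)\ne W\cup A$. As $J$ is connected, there is an edge $cu$ with $c\in A$ and $u\notin W\cup A$. By Step~4, $u$ is full. So $u\in X$, and since $k\ge4$, it has a neighbour $w\in L$. This vertex is deficient, and $w\notin W$ because $u\notin A$.

The vertex $c$ has at least two edges to $W$. For $k\ge5$ this follows from Step~4. For $k=4$, the set $Y$ is a single vertex of degree $3$, so $A=\{a,b\}$, and $c$ is adjacent to $v$ as well. In a colouring of $J-vy$, where $y\in Y$, let $\sigma,\sigma'$ be the colours of two such edges. Applying Step~3 to the path $c,u,w$ produces an outer chain containing one of these two edges. This contradicts Step~6.

Hence $V(J)=W\cup A$, and $X=A\cup\{v\}$. All vertices of $X$ have degree $3$ in $H$, and $J$ contains all but one of the edges of $H$ that meet $X$. So $\partial_H(X)\le1$, and $X$ is a $0$-obstruction, a contradiction.
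\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

We need a well-known fact about nearly regular graphs.

\begin{lemma}\label{lem:regular}
Any $m$ integers in $\{0,\ldots,m-1\}$ that have even sum, and that differ pairwise by at most $1$, are the degrees of a simple graph.
\end{lemma}

\begin{proof}
Among simple graphs on $m$ vertices with the right number of edges, take one minimizing $\sum_u d(u)^2$. If $d(u)\ge d(u')+2$, we could decrease this sum by moving an edge from $u$ to $u'$. So the degrees differ by at most $1$, and their sum then determines them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $X$ be a $t$-obstruction, let $n=\sizeof{X}$, and let $\delta=\min_{x\in X}d_H(x)$. Put $r=\delta+t+1$ and $\rho=rn-\delta-t$, so that $\rho\ge1$. Choose any sufficiently large $m$ with $m+n$ odd, and let $D=\delta+rm$ and $k=D+t$. Starting from $H$, we build $G$ in three stages.

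\stage{1} Add a set $W$ of $m$ new vertices, and join each of them to each vertex of $X$ by $r$ edges. Then, for each $x\in X$, delete $d_H(x)-\delta$ of the new edges at $x$. Do this so that the number $\ell_w$ of edges deleted at each $w\in W$ is at most $1$. Every vertex of $X$ now has degree $D$, and is incident with an edge of multiplicity $r>t$.

\stage{2} By Lemma~\ref{lem:regular}, there is a simple graph $R$ on $W$ with $d_R(w)=\rho-\ell_w$ for all $w$, except that one smallest value may be increased by $1$ to make the sum even. Join two vertices of $W$ by $r-1$ edges if they are adjacent in $R$, and by $r$ edges otherwise. The degree of $w\in W$ is now
\[ rn-\ell_w+r(m-1)-(\rho-\ell_w)=k-r, \]
except that one vertex may have degree $k-r-1$.

\stage{3} At each vertex of $V(H)-X$, add a pendant edge of multiplicity $t+1$, and then enough simple pendant edges to bring its degree to $D$.

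\smallskip\noindent\textbf{Verification.}
Each vertex of $H$ has degree $D$ and an incident multiplicity greater than $t$. Each $w\in W$ has $d(w)\le k-r<D$ and $\mu(w)\le r$. Each pendant vertex has $d+\mu\le2t+2\le D$. So $\Delta(G)=D$, and the $t$-core of $G$ is $H$.

The set $U=X\cup W$ has odd size, and by~\eqref{eq:obs},
\[ \sum_{u\in U}(k-d_{G[U]}(u))\le tn+\partial_H(X)+rm+1\le\delta+t+rm-1=k-1. \]
Thus $G[U]$ has more than $k(\sizeof{U}-1)/2$ edges, which is too many to be covered by $k$ matchings. Hence $\chi'(G)>\Delta(G)+t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

Theorem~\ref{thm:subcubic} lets us restrict attention to $\Delta=3$, where we can use the inverting component of Holyer~\cite{holyer}. An \emph{inverter} consists of a cycle $h_1h_2\cdots h_6$, a \emph{centre} adjacent to $h_2$ and $h_5$, and four dangling edges. Those at $h_1,h_4$ form its \emph{left pair}, and those at $h_3,h_6$ form its \emph{right pair}. In a $3$-edge-colouring, the \emph{residue} of the centre is the colour not used on its edges to $h_2$ and $h_5$. The next lemma is Holyer's; we include a proof for convenience.

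\begin{lemma}\label{lem:inverter}
A choice of colours for the two pairs and the residue extends to a $3$-edge-colouring of the inverter if and only if one pair is monochromatic and the other pair has the two colours different from the residue.
\end{lemma}

\begin{proof}
View the colours as the nonzero elements of $\mathbb Z_2^2$. Let $\lambda,\lambda'$ be the sums of the two pairs, and let $r$ be the residue. Summing over the vertices gives $\lambda+\lambda'=r$. Suppose that $\lambda$ and $\lambda'$ are both nonzero. Let each pair end at a new vertex, and join these two vertices and the centre to a third new vertex, using the colours $\lambda,\lambda',r$. This is a $3$-edge-colouring of the Petersen graph, which is impossible. So $\{\lambda,\lambda'\}=\{0,r\}$, as required.

For the converse, we may assume by symmetry that the right pair has colour $1$ at $h_3$ and colour $2$ at $h_6$, and that the residue is $3$. Colour the edges $h_1h_2,\ldots,h_6h_1$ by $(2,3,2,3,1,3)$, $(3,2,3,1,3,1)$ or $(2,3,2,1,3,1)$. These give both edges of the left pair the colour $1$, $2$ or $3$, respectively.
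\end{proof}

A \emph{row} is obtained from a sequence of $n$ inverters by identifying the right pair of each with the left pair of the next, and letting the four remaining dangling edges end at leaves. In a $3$-edge-colouring of a row, the pairs are alternately monochromatic and bichromatic. So by Lemma~\ref{lem:inverter}, a sequence of residues $r_1,\ldots,r_n$ can be realized if and only if one of the following holds:
\begin{itemize}
\item[(T)] $r_i=r_{i+1}$ for every odd $i<n$;
\item[(F)] $r_i=r_{i+1}$ for every even $i<n$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We first show membership in $\Pi_2^p$. Let $H$ be simple with $\Delta(H)\le3$. By Theorems~\ref{thm:converse} and~\ref{thm:subcubic}, $H$ fails to be $0$-safe exactly when it has a $0$-obstruction, or is the $0$-core of a graph $G$ with $\Delta(G)\le3$ and $\chi'(G)>\Delta(G)$. In the second case, the fan inequality shows that every vertex of a $\Delta(G)$-critical subgraph has a neighbour in $H$. So we may delete all vertices outside $H$ that have no neighbour in $H$, and assume that $\sizeof{V(G)}\le4\sizeof{V(H)}$. The existence of such a graph $G$ is a $\Sigma_2^p$ statement.

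For hardness, we reduce from the $\Pi_2^p$-complete problem~\cite{wrathall} of deciding a sentence $\Psi=\forall\mathbf x\,\exists\mathbf y\,\Phi(\mathbf x,\mathbf y)$, where $\Phi$ is in conjunctive normal form with three literals per clause.

\smallskip\noindent\textbf{Construction.}
Take a row for each variable. In it, reserve the following \emph{blocks} of consecutive centres, leaving at least one unreserved centre between any two blocks:
\begin{itemize}
\item for each positive occurrence of the variable, two centres in positions $i,i+1$ with $i$ even;
\item for each negative occurrence, two centres in positions $i,i+1$ with $i$ odd;
\item if the variable is universal, three centres $p,q,s$ in positions $i,i+1,i+2$ with $i$ odd. These are its \emph{ports}.
\end{itemize}
Attach a leaf to every unreserved centre. For a clause whose literals have blocks $(c_1,c_1')$, $(c_2,c_2')$, $(c_3,c_3')$, add the edges $c_1'c_2$ and $c_2'c_3$. Also add a \emph{clause vertex} adjacent to $c_1$, to $c_3'$ and to a new leaf. The resulting graph $H$ is simple and can be built in polynomial time. Its ports have degree $2$, and its other non-leaves have degree $3$.

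Think of (T) and (F) as the values true and false. Each value forces equal residues on the blocks of false literals. True also forces equal residues at $p$ and $q$, and false forces them at $q$ and $s$. Because the blocks are separated, there are no other restrictions on the residues of reserved centres.

\smallskip\noindent\textbf{The graphs with $0$-core $H$.}
A $0$-obstruction $X$ in $H$ would contain no leaf and have $\partial_H(X)\le1$. Each row has four leaves, and is $2$-edge-connected once they are removed, so $X$ would meet no row. It would then consist of clause vertices, giving $\partial_H(X)\ge3$. So $H$ has no $0$-obstruction, and by Theorem~\ref{thm:subcubic} we need only consider graphs $G$ with $\Delta(G)=3$.

For a set $\Pi$ of disjoint pairs of ports, let $H_\Pi$ be obtained from $H$ by adding, for each pair, a new vertex adjacent to both of its ports. Adding pendant edges to $H_\Pi$ gives a simple graph with $\Delta=3$ and core $H$.

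Conversely, suppose that $G$ has $0$-core $H$, that $\Delta(G)=3$, and that $J\subset G$ is $3$-critical. Vertices outside $H$ have degree at most $2$ and meet no parallel edges. By the fan inequality, every vertex of $J$ has two edges in $J$ to $V(H)$. So $J$ contains no leaf of $H$, and each vertex of $J$ outside $H$ is adjacent to two ports. Hence $J\subset H_\Pi$ for some $\Pi$.

Both hardness assertions therefore follow if we show that $\Psi$ is true exactly when every $H_\Pi$ is $3$-edge-colourable.

\smallskip\noindent\textbf{Verification.}
Suppose that every $H_\Pi$ is $3$-edge-colourable, and let $\mathbf x$ be given. Form $\Pi$ by pairing $q$ with $s$ for each true universal variable, and $p$ with $q$ for each false one. In a $3$-edge-colouring of $H_\Pi$, paired ports have different residues. Call a variable true if its row satisfies (T), and false otherwise. This assignment agrees with $\mathbf x$. If all three literals of some clause were false, its six centres would have the same residue, and the clause vertex would meet two edges of the same colour. So the assignment satisfies $\Phi$, and $\Psi$ is true.

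Now suppose that $\Psi$ is true, and let $\Pi$ be given. Set a universal variable false if its ports $p,q$ form a pair of $\Pi$, and true otherwise. Choose $\mathbf y$ so that $\Phi$ holds. For each clause, choose a true literal, with block $(c_j,c_j')$. In the sequence $c_1,c_1',c_2,c_2',c_3,c_3'$, assign residue $1$ up to and including $c_j$, and residue $2$ afterwards.

It remains to assign residues to the ports. Form a graph on the ports with edge set $\Pi$. Identify $p$ with $q$ for each true universal variable, and $q$ with $s$ for each false one. By our choice of $\mathbf x$, this creates no loop. The resulting graph has maximum degree at most $2$, so it has a proper vertex $3$-colouring, which we use for the residues. All of these residues can be realized in the rows, and the colouring then extends to $H_\Pi$.
\end{proof}

\end{document}
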